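\documentclass[12pt,a4paper]{article}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\cav}{cav}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\title{Bayesian Persuasion on Networks:\\ Divided Mediators Can Only Veto}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender persuades a receiver through a directed acyclic network of strategic mediators. We prove that every finite experiment can be split into two shares so that any separate garblings of the shares leave the receiver, up to an arbitrarily small error, with either the whole experiment or nothing. For mediators with a common objective, we determine the sender's value on every network. Mediators who form a connected graph are exactly as strong as a single mediator. Mediators who do not retain only a veto, and the value is that of a linear program. In the latter case, the program bounds the value from below for arbitrary objectives. It is exact for tiered hierarchies and for mediators who collude with unknown bargaining weights.
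\end{abstract}

\section{Introduction}

The theory of Bayesian persuasion (Aumann and Maschler~\cite{AM}; Kamenica and Gentzkow~\cite{KG}) describes what an informed sender can achieve when she controls the information of a decision-maker. Often this control is shared. A report reaches a minister through several departments, and news reaches the public through several outlets. Each of these intermediaries can suppress or blur what it is told, and they may act in concert.

Arieli, Babichenko, and Sandomirskiy~\cite{ABS} characterize the sender's value when the mediators form a line. With one mediator, the sender is confined to experiments that the mediator prefers to \emph{all their garblings}. This is a continuum of constraints with a non-convex feasible set, and with several mediators the constraints become recursive. They ask whether the analysis extends to general networks, and they regard an explicit solution there as unlikely.

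This paper studies arbitrary directed acyclic networks between a sender and a receiver. We find that the sender's power is governed by one property of the graph. Suppose there is no edge from the sender to the receiver. Delete these two agents and ignore the directions of the edges. We call the network \emph{linked} if what remains is connected, and \emph{divided} otherwise.

Our main tool is a result about information itself (Theorem~\ref{th:aon}). Every finite experiment can be split into two shares with the following property. However the shares are garbled, as long as they are garbled separately, the result is close to an \emph{erasure} of the experiment: with some probability independent of the state, the receiver learns its realization, and otherwise she learns nothing. The garblings can be randomized and jointly designed with full knowledge of the splitting. Thus, in a divided network, the sender can take away the mediators' ability to distort and leave them only the ability to block.

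For mediators with a common objective, we obtain the sender's value on every network (Theorem~\ref{th:common}). On a divided network, the continuum of constraints collapses to a single linear one: the mediators must prefer the experiment to \emph{no information}. On a linked network, the value equals the one-mediator value. This is so even if there are many disjoint paths and no mediator can ever see all of the sender's signals.

For mediators with different objectives, we prove a folk theorem. On a divided network, the sender can obtain the payoff of every experiment that each mediator prefers to no information. The resulting linear program is the exact value for tiered hierarchies, such as two parallel copies of any line of mediators. It is also the exact value, for all objectives, if the mediators collude with bargaining weights unknown to the sender (Theorem~\ref{th:hetero}). When the mediators' preference is strict, the sender can enforce the experiment approximately in all equilibria (Theorem~\ref{th:every}).

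\subsection{Related work}

\paragraph{Mediated persuasion.} Our starting point is~\cite{ABS}. The line was studied independently by Mahzoon~\cite{Mah}, and the one-mediator problem also appears in Lipnowski, Mathevet, and Wei~\cite{LMW} and Zapechelnyuk~\cite{Zap}. In these papers, an intermediary sees everything that is passed on, so every garbling is available to her. In a network, the set of available garblings is itself something that the sender designs.

\paragraph{Communication on networks.} Laclau, Renou, and Venel~\cite{LRV} show that two disjoint paths suffice to replicate direct communication when communication is two-way and at most one intermediary deviates at each stage. Our mediators commit in turn, so that one of them can invite the others to deviate with her. Redundancy is no protection against this, and disjoint paths are not sufficient. Renou and Tomala~\cite{RT} and Renault, Renou, and Tomala~\cite{RRT} send encryption keys along the edges of a directed network and obtain conditions on its undirected connectivity. In our analysis of linked networks, the mediators use keys in this way against the sender. Babichenko et al.~\cite{BTXZ} apply ideas from secret sharing to persuasion of several receivers, without strategic intermediaries.

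\paragraph{Cryptography.} The closest relatives of Theorem~\ref{th:aon} are the split-state non-malleable codes of Dziembowski, Pietrzak, and Wichs~\cite{DPW}. There, after separate tampering with two shares, a \emph{fixed decoder} outputs either the original message or an unrelated one. This does not constrain a Bayesian receiver, who knows the tampering functions and extracts whatever information survives. All-or-nothing transforms~\cite{Riv,CDHKS} and leakage-resilient secret sharing~\cite{KMS} hide the message when enough of the encoding is withheld, but do not control what happens between that case and full disclosure. We need to control exactly this intermediate range. We borrow the use of a sparse random code with a union bound over tampering functions from Cheraghchi and Guruswami~\cite{CG}. The new ingredient is a density that varies over many scales, arranged so that separate garblings can rarely match it. For linked networks, we iterate the private simultaneous messages protocol of Feige, Kilian, and Naor~\cite{FKN} along a spanning tree.

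\paragraph{Constrained persuasion.} Concavification under finitely many linear constraints, including the bound on the number of posteriors, is analyzed by Le Treust and Tomala~\cite{LT} and Doval and Skreta~\cite{DS}. Our results place persuasion on divided networks in this tractable class.

\section{Model}

A \emph{network} is a finite directed acyclic graph $G$ whose nodes are a sender $S$, a receiver $R$, and $n\geq1$ mediators $M_1,\ldots,M_n$. Each mediator lies on a directed path from $S$ to $R$. The state $\omega$ is drawn from a finite set $\Omega$ according to a common prior $p$ with full support.

Each edge carries a signal that is seen only by its endpoints. Signals take values in $[0,1]$, which can encode any finite set, a belief, or a tuple of other signals. A \emph{policy} of the sender is a Markov kernel from $\Omega$ to the signals on her outgoing edges. A policy of a mediator is a Markov kernel from the signals on her incoming edges to those on her outgoing edges. Different agents randomize independently. A mediator \emph{reveals fully} if she copies all her incoming signals to each outgoing edge.

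The agents commit to their policies publicly, in the order $S,M_1,\ldots,M_n$. The numbering is arbitrary and need not follow the edges. Then the state and the signals are drawn. The receiver sees the signals on her incoming edges, forms a posterior $q\in\Delta(\Omega)$, and takes an action $a\in A$. The utilities are $u_S(a,\omega)$, $u_i(a,\omega)$ for $M_i$, and $u_R(a,\omega)$. If $G$ is a line and commitments follow the edges, this is the game of~\cite{ABS}.

\subsection{Indirect utilities and the sender's value}

Fix a best reply of the receiver at each belief. Let $v_S(q)$ and $v_i(q)$ be the resulting expected utilities of $S$ and $M_i$ at the belief $q$. Except in Corollary~\ref{cor:lp}, we maintain the regularity assumption of~\cite{ABS}.

\begin{assumption}\label{as}
The functions $v_1,\ldots,v_n$ are continuous, and $v_S$ is bounded and upper semicontinuous.
\end{assumption}

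The \emph{outcome} of a profile of policies is the distribution $\mu\in\Delta(\Delta(\Omega))$ of the receiver's posterior. It has mean $p$, and the payoffs are $\E_\mu[v_S]$ and $\E_\mu[v_i]$. We write $\nu\preceq\mu$ if there is a martingale $(q_1,q_2)$ with $q_1\sim\nu$ and $q_2\sim\mu$. By Blackwell's theorem~\cite{Bl}, the garblings of a signal that induces $\mu$ induce exactly the distributions $\nu\preceq\mu$. The norm $\|\cdot\|$ is the $\ell_1$ norm, and $d(\mu,\nu)$ is the minimum of $\E\|q-q'\|$ over couplings of $q\sim\mu$ and $q'\sim\nu$. The distance $d$ metrizes the weak topology, in which $\Delta(\Delta(\Omega))$ is compact.

A strategy assigns a policy to each history of earlier commitments. An \emph{$\varepsilon$-equilibrium} is a profile of strategies in which, after every history, the agent who moves cannot gain more than $\varepsilon$ by changing her policy. Let $V_G^\varepsilon$ be the supremum of the sender's payoff over $\varepsilon$-equilibria. The \emph{sender's value} is
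\[
V_G=\lim_{\varepsilon\downarrow0}V_G^\varepsilon .
\]
In~\cite{ABS}, a mediator is also required to reveal fully whenever this is an $\varepsilon$-best reply. Our upper bounds hold for all $\varepsilon$-equilibria, and the equilibria behind our lower bounds satisfy this refinement.

For a closed set $\mathcal{C}\subset\Delta(\Delta(\Omega))$ containing the point mass $\delta_p$, the \emph{constrained concavification} is
\[
\cav_{\mathcal{C}}[v_S](p)=\max\big\{\E_\mu[v_S]\ \big|\ \mu\in\mathcal{C},\ \E_\mu[q]=p\big\}.
\]
Without the constraint $\mu\in\mathcal{C}$, this is the value $\cav[v_S](p)$ of direct persuasion.

\section{One Objective}

In this section, all mediators have the same indirect utility $v_M$. Consider the sets
\begin{align*}
\cM&=\big\{\mu\ \big|\ \E_\mu[v_M]\geq\E_\nu[v_M]\ \text{ for all }\nu\preceq\mu\big\},\\
\cP&=\big\{\mu\ \big|\ \E_\mu[v_M]\geq v_M(p)\big\}.
\end{align*}
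The first consists of the outcomes that the mediators do not wish to garble. The second imposes only a \emph{participation constraint}.

By \cite[Theorems 3.2 and C.1]{ABS}, the value with one mediator is $\cav_\cM[v_S](p)$. Moreover, it equals the maximum of $\E_\mu[v_S]$ over distributions with mean $p$ on beliefs $q_1,\ldots,q_{|\Omega|}$ that are \emph{affine dominating}, meaning that $\sum_k\alpha_kv_M(q_k)\geq v_M(\sum_k\alpha_kq_k)$ for every probability vector $\alpha$.

\begin{definition}
The \emph{components} of a network are the connected components of the graph on the mediators, with directions ignored. A network is \emph{direct} if it has the edge $S\to R$. Otherwise, it is \emph{linked} if it has one component and \emph{divided} if it has at least two.
\end{definition}

\begin{theorem}\label{th:common}
If all mediators have the indirect utility $v_M$, then for every network $G$ and every order of commitments,
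\[
V_G=\begin{cases}
\cav[v_S](p)&\text{if $G$ is direct},\\
\cav_\cP[v_S](p)&\text{if $G$ is divided},\\
\cav_\cM[v_S](p)&\text{if $G$ is linked}.
\end{cases}
\]
\end{theorem}

The proof is in Appendix~\ref{app:common}. The direct case is immediate. In the other cases, sequential commitment makes the mediators act as a team, and the question is which garblings the team can carry out. In a linked network, it can carry out all of them. Neighbors share random keys and send the receiver encrypted messages, from which she can compute a chosen garbling of the sender's signals and nothing else. In a divided network, the team can always stay silent, so the participation constraint is necessary. The main difficulty is to show that it is sufficient.

\begin{figure}[h]
\centering
\caption{A divided network (left) and two linked networks.}\label{fig}
\medskip
\begin{tikzpicture}[scale=0.85,thick]
\node(S) at (0,0){$S$};\node(A) at (1.5,1){$M_1$};
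\node(B) at (1.5,-1){$M_2$};\node(R) at (3,0){$R$};
\draw[->](S)--(A);\draw[->](S)--(B);\draw[->](A)--(R);\draw[->](B)--(R);
\begin{scope}[xshift=5cm]
\node(S) at (0,0){$S$};\node(A) at (1.5,1){$M_1$};
\node(B) at (1.5,-1){$M_2$};\node(R) at (3,0){$R$};
\draw[->](S)--(A);\draw[->](S)--(B);\draw[->](A)--(R);\draw[->](B)--(R);
\draw[->](A)--(B);
\end{scope}
\begin{scope}[xshift=10cm]
\node(S) at (0,0){$S$};\node(A) at (1.7,1.2){$M_1$};
\node(B) at (1.7,0){$M_2$};\node(C) at (1.7,-1.2){$M_3$};
\node(D) at (3.6,0.6){$M_4$};\node(F) at (3.6,-0.6){$M_5$};
\node(R) at (5.2,0){$R$};
\draw[->](S)--(A);\draw[->](S)--(B);\draw[->](S)--(C);
\draw[->](A)--(D);\draw[->](B)--(D);\draw[->](B)--(F);\draw[->](C)--(F);
\draw[->](D)--(R);\draw[->](F)--(R);
\end{scope}
\end{tikzpicture}
\end{figure}

\begin{example}[One edge can cost the sender everything]\label{ex}
Let $\Omega=\{0,1\}$, identify beliefs with points of $[0,1]$, and let $p=\frac12$. The utilities interpolate linearly between the following values:
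\[
\begin{array}{c|ccccc}
q&0&1/4&1/2&3/4&1\\\hline
v_S&1&0&0&0&1\\
v_M&1&2&0&2&1
\end{array}
\]
A pair $q_1\leq\frac12\leq q_2$ with $q_1<\frac14$ is not affine dominating, since its chord passes below $v_M(\frac14)=2$. The same holds if $q_2>\frac34$. Hence the value is $0$ on every linked network. This includes the right network of Figure~\ref{fig}, which has two disjoint paths and no mediator downstream of all the sender's signals. Revealing the state gives the mediators $1>v_M(p)$, so on every divided network the sender gets her ideal payoff of~$1$.

The obvious policies fail on the left network. If the sender tells the state to both mediators, one stays silent and the other flips it with probability $\frac14$. If she sends two random bits whose sum modulo $2$ is the state, one mediator reveals her bit and the other flips hers with probability $\frac14$. In both cases, the mediators get $2$ and the sender gets $0$. Thus it is not enough to keep each mediator ignorant of the state.
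\end{example}

\subsection{All-or-nothing signals}

Let $(x,y)$ be a pair of signals about the state. A \emph{separate garbling} of $(x,y)$ is a pair $(z,w)$, where $z\sim f(x)$ and $w\sim g(y)$ are drawn independently given $(\omega,x,y)$, and $f,g$ are arbitrary Markov kernels.

\begin{theorem}\label{th:aon}
Let $\mu$ be a finitely supported distribution with mean $p$, and let $\gamma>0$. There is a pair of finitely valued signals $(x,y)$ that induces $\mu$ and has the following property. If a separate garbling of $(x,y)$ induces $\nu$, then
\[
d\big(\nu,\ \lambda\mu+(1-\lambda)\delta_p\big)\leq\gamma\qquad\text{for some }\lambda\in[0,1].
\]
\end{theorem}

We call $x$ and $y$ the \emph{shares} of $\mu$ with precision $\gamma$. The proof is in Appendix~\ref{app:aon}. For fixed $\mu$, it gives shares whose length in bits is polynomial in $1/\gamma$.\footnote{Finite shares cannot achieve $\gamma=0$ unless $\mu=\delta_p$. If two values of $y$ lead to different beliefs at the same $x$, then pooling them in varying proportions generates infinitely many beliefs. Otherwise, the belief depends only on $x$, and we can suppress $y$ and pool two values of $x$.}

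Here is the idea. The sender publishes a large table in which a small fraction $\rho$ of the cells are marked with random realizations of the experiment. To transmit a realization, she picks a cell marked with it. The row of this cell is $x$ and its column is $y$. Think of the garbled signals as telling the receiver that the cell lies in a block $I\times J$. If $\rho|I||J|$ is small, the true cell is typically the only marked cell in the block, and she learns everything. If $\rho|I||J|$ is large, the marks average out, and she learns nothing. Partial information requires $\rho|I||J|$ to be of order one.

If $\rho$ were constant, the mediators could choose blocks of exactly this size. We therefore split the rows into classes $i$ and the columns into classes $j$, and make $\log(1/\rho)$ proportional to $ij$. Now $\log|I|$ is chosen without knowing $j$, and $\log|J|$ is chosen without knowing $i$. A sum of a function of $i$ and a function of $j$ can be close to the product $ij$ for only a small fraction of the pairs $(i,j)$.

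\section{More Than One Objective}\label{sec:hetero}

Now let $v_1,\ldots,v_n$ be arbitrary, and impose one participation constraint per mediator:
\[
\cP=\big\{\mu\ \big|\ \E_\mu[v_i]\geq v_i(p)\ \text{ for }i=1,\ldots,n\big\}.
\]
The erasures of $\mu$ form a segment, and for $\mu\in\cP$ all mediators agree that $\mu$ is a best point of this segment. Theorem~\ref{th:aon} thus removes the interplay of incentives that makes the line difficult.

There are two natural settings in which the sender can do no better. The first is a hierarchy in which each level has its own objective. A \emph{tier} is a set of mediators with the same indirect utility that meets every directed path from $S$ to $R$. The network is \emph{tiered} if every mediator belongs to a tier.

The second setting is collusion. Suppose that, after the sender commits to a policy $F$, the mediators choose their policies jointly to maximize $\sum_i\theta_i\E_\mu[v_i]$. The probability vector $\theta$ describes their bargaining weights, and the sender does not know it. Let $B^\varepsilon(F,\theta)$ be the set of outcomes that the mediators can produce after $F$ and that come within $\varepsilon$ of the supremum of their objective. The sender's \emph{value under collusion} is
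\[
V_G^{\mathrm{col}}=\lim_{\varepsilon\downarrow0}\ \sup_F\ \inf_\theta\ \sup_{\mu\in B^\varepsilon(F,\theta)}\E_\mu[v_S].
\]

\begin{theorem}\label{th:hetero}
On every divided network, for all utilities and every order of commitments,
\[
V_G\ \geq\ V_G^{\mathrm{col}}\ =\ \cav_\cP[v_S](p).
\]
If the network is tiered, then $V_G=\cav_\cP[v_S](p)$. If the mediators have $k$ distinct utilities, the maximum in $\cav_\cP[v_S](p)$ is attained with at most $|\Omega|+k$ posteriors.
\end{theorem}

The results of this section are proved in Appendix~\ref{app:hetero}. Without tiers, the inequality can be strict: with two parallel mediators, the sender can use an indifferent one and ignore a hostile one. Together with Example~\ref{ex}, the theorem identifies the networks on which participation is all that the sender needs.

\begin{corollary}
A network that is not direct satisfies $V_G\geq\cav_\cP[v_S](p)$ in all persuasion problems if and only if it is divided.
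\end{corollary}

The values above break ties in the sender's favor. With strict participation constraints, no equilibrium selection is needed, and only the mediators on two paths have to agree.

\begin{theorem}\label{th:every}
Let $G$ be divided, and let $\mu$ be finitely supported with mean $p$. Suppose that there are two directed paths from $S$ to $R$, through different components, on which every mediator satisfies $\E_\mu[v_i]>v_i(p)$. For every $\gamma>0$, there are $\varepsilon>0$ and a policy $F$ of the sender such that, for every order of commitments and in every $\varepsilon$-equilibrium, the outcome following $F$ is within distance $\gamma$ of $\mu$.
\end{theorem}

Finally, \cite{ABS} asks for efficient algorithms. With finitely many actions, Assumption~\ref{as} typically fails, but the argument survives and gives a linear program of polynomial size. Its variable is the joint distribution $\varphi\geq0$ of the action and the state:
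\begin{equation}\label{eq:lp}
\begin{aligned}
\max\quad&\textstyle\sum_{a,\omega}\varphi(a,\omega)\,u_S(a,\omega)\\
\text{subject to}\quad&\textstyle\sum_a\varphi(a,\omega)=p_\omega&&\text{for all }\omega,\\
&\textstyle\sum_\omega\varphi(a,\omega)\big(u_R(a,\omega)-u_R(a',\omega)\big)\geq0&&\text{for all }a\neq a',\\
&\textstyle\sum_{a,\omega}\varphi(a,\omega)\,u_i(a,\omega)\geq v_i(p)&&\text{for all }i.
\end{aligned}
\end{equation}

\begin{corollary}\label{cor:lp}
Let $A$ be finite. Suppose that the receiver has a unique best reply at $p$, that each action is her unique best reply at some belief, and that some feasible point of~\eqref{eq:lp} satisfies all participation constraints strictly. Then, on every divided tiered network, $V_G$ is the optimal value of~\eqref{eq:lp}. For rational data, it can be computed in polynomial time.
\end{corollary}

Several questions remain. We have no general formula for $V_G$ when the objectives differ and the network is linked or not tiered. We also do not treat several receivers who observe different signals. Finally, our shares come from a probabilistic construction. It would be useful to have explicit shares and to know how short they can be.

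\appendix

\section{Two Consequences of Subgame Perfection}

The lemmas of this appendix use only that the utilities are bounded.

\begin{lemma}\label{lm:lower}
Let $\varepsilon>0$, let $F$ be a policy of the sender, and let $\mu$ be its outcome when all mediators reveal fully. Suppose that every outcome $\nu$ that the mediators can produce after $F$ satisfies
\begin{equation}\label{eq:nogain}
\E_\nu[v_i]\leq\E_\mu[v_i]+\varepsilon\qquad\text{for all }i.
\end{equation}
Then $V_G^\varepsilon\geq\E_\mu[v_S]$.
\end{lemma}

\begin{proof}
Define the mediators' strategies by backward induction. At each history, the mediator reveals fully if this is an $\varepsilon$-best reply, and otherwise chooses any $\varepsilon$-best reply. We claim that $M_i$ reveals fully if the sender chose $F$ and $M_1,\ldots,M_{i-1}$ revealed fully. Indeed, by downward induction on $i$, doing so leads to $\mu$, which is an $\varepsilon$-best reply by~\eqref{eq:nogain}. Thus $F$ gives the sender $\E_\mu[v_S]$. Complete the equilibrium with an $\varepsilon$-optimal policy of the sender that is at least as good as~$F$.
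\end{proof}

\begin{lemma}\label{lm:group}
Let $C$ be a set of mediators with the same indirect utility $v$, and let $F$ be a policy of the sender. Suppose that the members of $C$ have policies that give them a payoff of at least $c$ after $F$, whatever the other mediators do. Then, in every $\varepsilon$-equilibrium, their payoff following $F$ is at least $c-n\varepsilon$. In particular, a tier gets at least $v(p)-n\varepsilon$.
\end{lemma}

\begin{proof}
For a history $h$, let $U(h)$ be the expectation of $v$ when the equilibrium is played from $h$ on. Starting from $F$, follow the history in which the members of $C$ use the given policies and the others use their equilibrium strategies. The quantity $U$ does not change when a non-member moves, and it increases by at most $\varepsilon$ when a member moves. At the end it is at least $c$, so $U(F)\geq c-n\varepsilon$. If the members of a tier send constant signals, the receiver's signals are independent of the state, so we can take $c=v(p)$.
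\end{proof}

\section{Proof of Theorem~\ref{th:aon}}\label{app:aon}

Write $\mu=\sum_{s=1}^m\pi_s\delta_{q_s}$ with all $\pi_s>0$. The case $m=1$ is trivial, so assume $m\geq2$. In state $\omega$, the sender draws $s$ with probability $\pi_sq_s(\omega)/p_\omega$. Then $s$ has distribution $\pi$ and induces the belief $q_s$. The shares will be drawn as a random function of $s$ alone. Let $e_1,\ldots,e_m$ be the standard basis of $\mathbb{R}^m$, put $e_0=0$, and let
\[
\Gamma=\{\pi,e_1,\ldots,e_m\}.
\]
Our aim is to keep the receiver's posterior about $s$ close to $\Gamma$.

\paragraph{The construction.} Fix integers $K,T\geq2$, and let $N$ be a large multiple of $T$. Let $X$ and $Y$ be sets of size $N$, each partitioned into $T$ classes of equal size. Denote the classes of $x\in X$ and $y\in Y$ by $i(x),j(y)\in\{1,\ldots,T\}$, and put
\[
\rho(x,y)=K^{-5\,i(x)j(y)}.
\]
A \emph{table} is a function $\ell\colon X\times Y\to\{0,1,\ldots,m\}$, where $0$ stands for an unmarked cell. It defines the vectors
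\[
W(x,y)=e_{\ell(x,y)}/\rho(x,y)\in\mathbb{R}^m.
\]
Given $s$, the sender draws $(x,y)$ with probability proportional to the coordinate $W_s(x,y)$. This is possible if every mark occurs in the table, which we verify below. Since $s=\ell(x,y)$, the pair $(x,y)$ induces $\mu$.

In a \emph{random table}, the entries are independent, and $\ell(x,y)=s$ with probability $\pi_s\rho(x,y)$ for $s=1,\ldots,m$. For each cell of a random table,
\begin{equation}\label{eq:moments}
W\text{ has mean }\pi,\qquad\|W\|\text{ has mean }1,\qquad\|W\|_2^2\text{ has mean }1/\rho.
\end{equation}

\paragraph{A reference distribution.} Fix kernels $f$ and $g$. Under the \emph{reference distribution} $Q$, the variables $x$ and $y$ are independent and uniform, and $(z,w)$ is their separate garbling. This distribution does not involve the table. Given $(z,w)$, the variables $x$ and $y$ are independent, with distributions $Q(\cdot\mid z)$ and $Q(\cdot\mid w)$. Consider the almost surely positive random variables
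\[
a=Q(x\mid z),\qquad b=Q(y\mid w),
\]
and their \emph{levels}
\[
\alpha=\min\big\{\lfloor\log_K(1/a)\rfloor,\,5T^2\big\},\qquad
\beta=\min\big\{\lfloor\log_K(1/b)\rfloor,\,5T^2\big\}.
\]
Write $i=i(x)$ and $j=j(y)$. The \emph{types} $\sigma=(i,\alpha)$ and $\tau=(j,\beta)$ are independent, and they range over a finite set that does not depend on $N$. Put $k(\sigma,\tau)=5ij-\alpha-\beta$, and define the \emph{light}, \emph{critical}, and \emph{heavy} events
\[
L=\{k\leq-1\},\qquad C=\{0\leq k\leq2\},\qquad H=\{k\geq3\}.
\]
We always have $ab/\rho\leq K^k$. On $H$, both levels are below $5T^2$, so $a>K^{-\alpha-1}$ and $b>K^{-\beta-1}$, and hence $ab/\rho>K^{k-2}$. Therefore,
\begin{equation}\label{eq:lh}
ab/\rho\leq1/K\ \text{ on }L,\qquad ab/\rho\geq K\ \text{ on }H.
\end{equation}

The proof has three steps. Lemma~\ref{lm:critical} shows that the critical event is rare. Lemma~\ref{lm:table} finds one table that behaves like a random table against all garblings at once. Lemma~\ref{lm:rays} shows that, for this table, light cells average out and heavy cells are isolated.

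\begin{lemma}\label{lm:critical}
For all $f$ and $g$, we have $Q(C)\leq(2/T)^{1/4}$.
\end{lemma}

\begin{proof}
We use the standard counting of four-cycles. Let $\sigma_1,\sigma_2$ be copies of $\sigma$, and let $\tau_1,\tau_2$ be copies of $\tau$, all independent. Two applications of the Cauchy--Schwarz inequality give
\[
Q(C)^4\leq\Big(\E\big[\one_C(\sigma_1,\tau_1)\one_C(\sigma_1,\tau_2)\big]\Big)^2
\leq\E\prod_{r,t\in\{1,2\}}\one_C(\sigma_r,\tau_t).
\]
If all four pairs are critical, then
\[
k(\sigma_1,\tau_1)-k(\sigma_1,\tau_2)-k(\sigma_2,\tau_1)+k(\sigma_2,\tau_2)=5(i_1-i_2)(j_1-j_2)
\]
has absolute value at most $4$. Hence $i_1=i_2$ or $j_1=j_2$. The classes are uniformly distributed, so this has probability at most $2/T$.
\end{proof}

Extend $Q$ by a second cell $(x',y')$ which, given $(z,w)$, is an independent copy of $(x,y)$. A prime on $\sigma,\tau,W,L$, or $H$ means evaluation at $(x',y',z,w)$. Let $\chi$ be the indicator of the event $(x,y)=(x',y')$. The \emph{record} is
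\[
O=\big(\sigma,\sigma',\tau,\tau',\chi,\ell(x,y),\ell(x',y')\big).
\]
The number of its possible values does not depend on $N$. Let $Q_\ell$ denote its distribution for a fixed table $\ell$. Let $\overline Q$ denote its distribution when the table is random and independent of all other variables.

\begin{lemma}\label{lm:table}
For every $\kappa>0$ and all sufficiently large $N$, there is a table $\ell$ such that $|Q_\ell(o)-\overline Q(o)|\leq\kappa$ for all kernels $f,g$ and all values $o$ of the record.
\end{lemma}

\begin{proof}
Fix $f$, $g$, and $o=(\sigma_0,\sigma_0',\tau_0,\tau_0',\chi_0,s,s')$. Define $N\times N$ matrices by
\[
P_X(x_0,x_0')=N\cdot Q\big(x=x_0,\ x'=x_0',\ \sigma=\sigma_0,\ \sigma'=\sigma_0'\big),
\]
and similarly for $P_Y$. Both $x$ and $x'$ are uniform, so all row and column sums of $P_X$ are at most $1$. The same holds for $P_Y$. Since $(x,z,x')$ and $(y,w,y')$ are independent,
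\begin{equation}\label{eq:bilinear}
Q_\ell(o)=\frac1{N^2}\sum_{x,x',y,y'}P_X(x,x')\,P_Y(y,y')\,
\one\big\{\chi=\chi_0,\ \ell(x,y)=s,\ \ell(x',y')=s'\big\},
\end{equation}
and $\overline Q(o)$ is the mean of this expression over a random table. Their difference is bilinear in $(P_X,P_Y)$.

By the substochastic form of Birkhoff's theorem, a nonnegative matrix whose row and column sums are at most $1$ is a convex combination of $0$--$1$ matrices with the same property. There are at most $(N+1)^N$ such $0$--$1$ matrices. It suffices to bound the difference by $\kappa$ for each pair of them and each $(\chi_0,s,s')$.

For such a pair, each entry of the table appears in at most two terms of~\eqref{eq:bilinear} with a nonzero coefficient, once as $\ell(x,y)$ and once as $\ell(x',y')$. Changing it changes~\eqref{eq:bilinear} by at most $2/N^2$. McDiarmid's inequality~\cite{McD} states that a function of $r$ independent variables, each of which can change it by at most $c$, deviates from its mean by more than $\kappa$ with probability at most $2\exp(-2\kappa^2/(rc^2))$. Here $r=N^2$ and $c=2/N^2$. By the union bound, a random table fails with probability at most
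\[
4(m+1)^2(N+1)^{2N}\exp(-\kappa^2N^2/2),
\]
which is less than $1$ for large $N$.
\end{proof}

From now on, we use tables from Lemma~\ref{lm:table} with $\kappa\to0$ as $N\to\infty$. Expectations are taken under the reference distribution with the table fixed. The symbol $o(1)$ denotes a quantity that tends to $0$ as $N\to\infty$, uniformly in $f$ and $g$, for fixed $K$, $T$, and $\pi$. We claim that
\begin{align}
\E[W]&=\pi+o(1),\label{eq:e1}\\
\E\big[\|W\|\one_C\big]&\leq(2/T)^{1/4}+o(1),\label{eq:e2}\\
\E\big[\|W\|\one_H\big]&\leq1+o(1),\label{eq:e3}\\
\E\big[\|W\|\,\|W'\|\,\one_H\one_{H'}(1-\chi)\big]&\leq1+o(1),\label{eq:e4}\\
\E\big[\langle W-\pi,W'-\pi\rangle\one_L\one_{L'}\big]&\leq1/K+o(1).\label{eq:e5}
\end{align}
Each integrand is a function of the record that does not depend on $N$. Up to $o(1)$, we may therefore compute under $\overline Q$, averaging over the table first. Then \eqref{eq:e1}--\eqref{eq:e3} follow from~\eqref{eq:moments} and Lemma~\ref{lm:critical}. Distinct cells have independent entries, which gives~\eqref{eq:e4} and shows that the event $\chi=0$ contributes zero to~\eqref{eq:e5}. The event $\chi=1$ has probability $ab$ given $(x,y,z,w)$, and $\|W-\pi\|_2^2$ has mean at most $1/\rho$. So this event contributes at most $\E[\one_L\,ab/\rho]$, which is at most $1/K$ by~\eqref{eq:lh}.

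For $U\in\mathbb{R}^m$, let $\psi(U)$ be the $\ell_1$ distance from $U$ to the union of rays $\{t\xi\mid t\geq0,\ \xi\in\Gamma\}$.

\begin{lemma}\label{lm:rays}
The vector $U=\E[W\mid z,w]$ satisfies
\[
\E[\psi(U)]\leq(2/T)^{1/4}+\sqrt{m/K}+2/K+o(1).
\]
\end{lemma}

\begin{proof}
Decompose $U=c\pi+U_L+U_C+U_H$, where $c=Q(L\mid z,w)\in[0,1]$ and
\[
U_L=\E[(W-\pi)\one_L\mid z,w],\qquad U_C=\E[W\one_C\mid z,w],\qquad U_H=\E[W\one_H\mid z,w].
\]
The left side of~\eqref{eq:e2} equals $\E\|U_C\|$. By conditional independence of the two cells, the left side of~\eqref{eq:e5} equals $\E\|U_L\|_2^2$. Hence $\E\|U_L\|\leq\sqrt{m/K}+o(1)$.

Fix $(z,w)$, and list the marked cells of positive conditional probability for which $H$ holds. Let $h_1,\ldots,h_r$ be their values of $ab/\rho$, and let $s_1,\ldots,s_r$ be their marks. Then $U_H=\sum_th_te_{s_t}$, and $h_t\geq K$ by~\eqref{eq:lh}. Put
\[
Z_1=\sum_th_t,\qquad Z_2=\sum_{t\neq t'}h_th_{t'}.
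\]
The expectations of $Z_1$ and $Z_2$ are the left sides of~\eqref{eq:e3} and~\eqref{eq:e4}. So it suffices to show that
\begin{equation}\label{eq:pointwise}
\psi(U)\leq\|U_L\|+\|U_C\|+(Z_1+Z_2)/K.
\end{equation}
If $r=0$, this follows by comparing $U$ with $c\pi$. If $r\geq1$, comparing $U$ with $h_1e_{s_1}$ gives
\[
\psi(U)\leq\|U_L\|+\|U_C\|+1+\sum_{t\geq2}h_t.
\]
Since $h_1\geq K$, we have $1\leq Z_1/K$ and $\sum_{t\geq2}h_t\leq Z_2/K$. This proves~\eqref{eq:pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:aon}]
Let $\widehat\pi=\E[W]$. By~\eqref{eq:e1}, its coordinates are positive for large $N$, so every mark occurs and the shares are well defined. Under the \emph{actual} distribution, the triple $(s,x,y)$ has probability $\pi_sW_s(x,y)/(\widehat\pi_sN^2)$. Define $\widetilde U$ by $\widetilde U_s=U_s\pi_s/\widehat\pi_s$. Then the actual distribution of $(z,w)$ has density $\|\widetilde U\|$ with respect to the reference distribution, and the actual posterior about $s$ is $\zeta=\widetilde U/\|\widetilde U\|$. Moreover,
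\[
\E\|\widetilde U-U\|=\|\pi-\widehat\pi\|=o(1).
\]

Every $\xi\in\Gamma$ has norm $1$. For $t\geq0$, it follows that $\big|\|\widetilde U\|-t\big|\leq\|\widetilde U-t\xi\|$, and so $\big\|\widetilde U-\|\widetilde U\|\xi\big\|\leq2\|\widetilde U-t\xi\|$. Thus $\|\widetilde U\|\dist(\zeta,\Gamma)\leq2\psi(\widetilde U)$. Write $\E^*$ for the expectation under the actual distribution. As $\psi$ is $1$-Lipschitz, Lemma~\ref{lm:rays} gives
\[
\E^*[\dist(\zeta,\Gamma)]\leq2\Big((2/T)^{1/4}+\sqrt{m/K}+2/K\Big)+o(1).
\]
Choose $T$ and $K$, and then $N$, so that the right side is at most $\gamma/2$ for all $f$ and $g$.

Let $\xi$ be a point of $\Gamma$ nearest to $\zeta$, with ties broken in a fixed order. Let $\lambda_s$ be the actual probability that $\xi=e_s$, and put $\lambda=\sum_s\lambda_s$. We have $\E^*[\zeta]=\pi$ and $\E^*[\xi]=(1-\lambda)\pi+\sum_s\lambda_se_s$. Therefore,
\[
\sum_s|\lambda_s-\lambda\pi_s|=\|\E^*[\xi-\zeta]\|\leq\gamma/2.
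\]
So the distribution of $\xi$ can be turned into $\lambda\sum_s\pi_s\delta_{e_s}+(1-\lambda)\delta_\pi$ by moving mass at most $\gamma/4$ over a distance at most $2$. Hence the distribution of $\zeta$ is within distance $\gamma$ of the latter distribution. The receiver's belief about the state is $\sum_s\zeta_sq_s$. This is a $1$-Lipschitz function of $\zeta$ that maps $e_s$ to $q_s$ and $\pi$ to $p$, and the theorem follows.
\end{proof}

For fixed $\mu$, we can take $T=O(\gamma^{-4})$ and $K=O(\gamma^{-2})$. The integrands in \eqref{eq:e1}--\eqref{eq:e5} and the number of records are at most $K^{O(T^2)}$. So it suffices to take $1/\kappa$ and $N$ of size $K^{O(T^2)}$, and each share has $O(\gamma^{-8}\log(1/\gamma))$ bits.

\section{Proofs for Section~\ref{sec:hetero}}\label{app:hetero}

Let $G$ be divided, and fix two directed paths from $S$ to $R$ through different components. For a finitely supported $\mu$ with mean $p$, let $F_{\mu,\gamma}$ be the following policy. The sender draws shares $(x,y)$ of $\mu$ with precision $\gamma$. She sends $x$ on the first edge of the first path, $y$ on the first edge of the second path, and constants on her other edges.

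\begin{lemma}\label{lm:erasure}
If the mediators on the two paths reveal fully, the outcome after $F_{\mu,\gamma}$ is $\mu$. For every $\varepsilon>0$ and all sufficiently small $\gamma$, each outcome $\nu$ that the mediators can produce after $F_{\mu,\gamma}$ admits $\lambda\in[0,1]$ such that $d(\nu,\lambda\mu+(1-\lambda)\delta_p)\leq\gamma$ and
\begin{equation}\label{eq:payoff}
\Big|\E_\nu[v_i]-v_i(p)-\lambda\big(\E_\mu[v_i]-v_i(p)\big)\Big|\leq\varepsilon\qquad\text{for all }i.
\end{equation}
It is enough for this that each $v_i$ be bounded, measurable, and continuous at $p$ and at the atoms of $\mu$.
\end{lemma}

\begin{proof}
If both paths reveal fully, the receiver observes $(x,y)$, and her other signals carry no further information about the state. This proves the first claim. For arbitrary policies, let $z$ consist of the signals that she gets from the component of the first path, and let $w$ consist of her remaining signals. No edge joins different components, so $(z,w)$ is a separate garbling of $(x,y)$. Theorem~\ref{th:aon} provides $\lambda$. In an optimal coupling of $\nu$ with $\lambda\mu+(1-\lambda)\delta_p$, the two beliefs are within $\sqrt\gamma$ of each other with probability at least $1-\sqrt\gamma$. The second belief lies in a fixed finite set of continuity points of $v_i$. This gives~\eqref{eq:payoff} for small $\gamma$.
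\end{proof}

\begin{lemma}\label{lm:lp}
The maximum in $\cav_\cP[v_S](p)$ is attained by a distribution with at most $|\Omega|+k$ atoms, where $k$ is the number of distinct utilities of the mediators. For every $c>\cav_\cP[v_S](p)$, there are a probability vector $\theta$ and $\kappa>0$ such that, for every $\mu$ with mean $p$,
\begin{equation}\label{eq:sep}
\sum_i\theta_i\big(\E_\mu[v_i]-v_i(p)\big)>-\kappa\quad\Longrightarrow\quad\E_\mu[v_S]<c.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is standard~\cite{LT,DS}. A maximizer exists by compactness and upper semicontinuity. The mean of a bounded random vector lies in the convex hull of its range. Applying this to $(q,v_S(q),v_1(q),\ldots,v_n(q))$ gives a finitely supported maximizer. Optimizing the weights on its support is a linear program with $|\Omega|$ equalities and $k$ inequalities, besides nonnegativity. A basic optimal solution has at most $|\Omega|+k$ positive weights.

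For the second claim, consider the vectors $(\E_\mu[v_i]-v_i(p))_{i=1}^n$, where $\mu$ has mean $p$ and $\E_\mu[v_S]\geq c$. If there are none, any $\theta$ and $\kappa$ work. Otherwise, they form a compact convex set that is disjoint from $\mathbb{R}^n_+$. Strict separation gives a linear functional that is nonnegative on $\mathbb{R}^n_+$ and bounded above by a negative number on this set. Normalizing it gives $\theta$ and~$\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hetero}]
Let $\mu$ be a finitely supported maximizer from Lemma~\ref{lm:lp}, and fix $\varepsilon>0$. Since $\mu\in\cP$, inequality~\eqref{eq:payoff} shows that $F_{\mu,\gamma}$ satisfies~\eqref{eq:nogain} for small $\gamma$. By Lemma~\ref{lm:lower}, $V_G^\varepsilon\geq\E_\mu[v_S]$. Inequality~\eqref{eq:nogain} also shows that $\mu\in B^\varepsilon(F_{\mu,\gamma},\theta)$ for every $\theta$. Thus both $V_G$ and $V_G^{\mathrm{col}}$ are at least $\cav_\cP[v_S](p)$.

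For the upper bounds, fix $c>\cav_\cP[v_S](p)$, take $\theta$ and $\kappa$ from Lemma~\ref{lm:lp}, and let $\varepsilon<\kappa/n$. After any $F$, the mediators can produce $\delta_p$ by sending constants. Hence every outcome in $B^\varepsilon(F,\theta)$ satisfies the premise of~\eqref{eq:sep}, and $V_G^{\mathrm{col}}\leq c$. If the network is tiered, Lemma~\ref{lm:group} shows that each $M_i$ gets at least $v_i(p)-n\varepsilon$ in every $\varepsilon$-equilibrium. The premise of~\eqref{eq:sep} holds again, and $V_G\leq c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:every}]
Let $g>0$ be the minimum of $\E_\mu[v_i]-v_i(p)$ over the mediators on the two paths, and put $\varepsilon=\gamma g/(12n)$. Take $F=F_{\mu,\gamma'}$ for these paths, where $\gamma'\leq\gamma/2$ is small enough for~\eqref{eq:payoff} to hold. To each profile of the mediators' policies, assign a number $\lambda$ as in Lemma~\ref{lm:erasure}, choosing $\lambda=1$ when the outcome is $\mu$.

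Fix an $\varepsilon$-equilibrium. For a history $h$ starting with $F$, let $\lambda(h)$ be the number assigned to the profile that results from playing the equilibrium after $h$. Suppose that a mediator on one of the two paths moves at $h$, and let $h^+$ be the history after she reveals fully. The equilibrium condition and two uses of~\eqref{eq:payoff} give
\[
\lambda(h)\geq\lambda(h^+)-3\varepsilon/g.
\]
Now follow the history in which the mediators on the two paths reveal fully and the others use their equilibrium strategies. The moves of the others do not change $\lambda(h)$, and its final value is $1$. Hence $\lambda(F)\geq1-3n\varepsilon/g=1-\gamma/4$. The outcome following $F$ is within distance $\gamma'+2(1-\lambda(F))\leq\gamma$ of $\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lp}]
By Lemma~\ref{lm:group}, the distribution of $(a,\omega)$ in an $\varepsilon$-equilibrium satisfies the constraints of~\eqref{eq:lp}, up to an error of $n\varepsilon$ in the participation constraints. Its limit points as $\varepsilon\to0$ are feasible. So $V_G$ is at most the optimal value.

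Conversely, let $\varphi_0$ be optimal, and let $\varphi_1$ be feasible with strict participation constraints. Split $p$ by putting a small mass, for each action, on a belief where that action is the unique best reply. The remaining mass lies on a belief near $p$, where the best reply is also unique. This gives $\varphi_2$ that has marginal $p$ and satisfies all of the receiver's constraints strictly. For small $t>0$, the point
\[
(1-t-t^2)\varphi_0+t\varphi_1+t^2\varphi_2
\]
is feasible and satisfies all of the receiver's constraints strictly. Let $\mu$ be the distribution of beliefs induced by its recommendations. The best reply is unique at $p$ and at each atom of $\mu$, so the functions $v_i$ are continuous at these points, and $\mu\in\cP$. Lemmas~\ref{lm:erasure} and~\ref{lm:lower} give $V_G\geq\E_\mu[v_S]$. It remains to let $t\to0$.
\end{proof}

\section{Proof of Theorem~\ref{th:common}}\label{app:common}

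We first show that linked mediators can carry out any garbling. The inductive step of the next lemma is the two-party truth-table protocol of Feige, Kilian, and Naor~\cite{FKN}.

\begin{lemma}\label{lm:psm}
Consider a finite tree in which each vertex $i$ has an input $x_i$ from a finite set $X_i$. Let $\Phi$ be a function from $\prod_iX_i$ to a finite set $Z$. There are independent finitely valued random keys, one per edge, and messages $m_i$, each a function of $x_i$ and the keys on the edges at $i$, with two properties:
\begin{enumerate}
\item the value $\Phi(x)$ is a function of $m=(m_i)_i$;
\item for each fixed $x$, the distribution of $m$ depends only on $\Phi(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of vertices. A single vertex sends $\Phi(x)$. Otherwise, let $i$ be a leaf with neighbor $j$, and identify $X_i$ and $Z$ with cyclic groups. The key on the edge $ij$ consists of a uniform $t\in X_i$ and an independent uniform function $r\colon X_i\to Z$. Put
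\[
m_i=\big(x_i+t,\ r(x_i+t)\big),\qquad
\Phi'(x_{-i},t,r)=\big(\Phi(h-t,x_{-i})+r(h)\big)_{h\in X_i}.
\]
Treat $(t,r)$ as part of the input of $j$, and apply the induction hypothesis to $\Phi'$ on the tree without $i$. This defines the other keys and the messages $m_{-i}$.

The messages $m_{-i}$ determine the vector $\Phi'$. Its entry at $h^*=x_i+t$, minus $r(h^*)$, equals $\Phi(x)$. This proves the first property. For the second, fix $x$. Given $t$, the vector $\Phi'$ is uniform, so $h^*$ and $\Phi'$ are independent and uniform. Since $m_i=(h^*,\Phi'_{h^*}-\Phi(x))$, the distribution of $(m_i,\Phi')$ depends only on $\Phi(x)$. By the induction hypothesis, the distribution of $m_{-i}$ given $(x,t,r)$ depends only on $\Phi'$. The second property follows.
\end{proof}

\begin{lemma}\label{lm:cont}
If $\nu\preceq\mu$, then for every $\mu'$ there is $\nu'\preceq\mu'$ with $d(\nu,\nu')\leq d(\mu,\mu')$. Consequently, $\Psi(\mu)=\sup_{\nu\preceq\mu}\E_\nu[v_M]$ is continuous, and $\cM=\{\mu\mid\E_\mu[v_M]\geq\Psi(\mu)\}$ is closed.
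\end{lemma}

\begin{proof}
Take a martingale $(q_1,q_2)$ with marginals $\nu$ and $\mu$. On an extension of the probability space, take $q_2'\sim\mu'$ with $\E\|q_2'-q_2\|=d(\mu,\mu')$. Let $\nu'$ be the distribution of $q_1'=\E[q_2'\mid q_1]$. Then $(q_1',q_2')$ is a martingale, and $\E\|q_1'-q_1\|\leq\E\|q_2'-q_2\|$ by Jensen's inequality. The continuity of $\Psi$ follows because $\nu\mapsto\E_\nu[v_M]$ is uniformly continuous.
\end{proof}

\begin{lemma}\label{lm:linked}
Let $G$ be linked, and suppose that the sender's signals jointly induce $\mu_0$. For every $\nu\preceq\mu_0$, the mediators can produce outcomes arbitrarily close to $\nu$.
\end{lemma}

\begin{proof}
Let $x_i$ be the first $k$ binary digits of the signal that the sender sends to $M_i$, or a constant if there is no such edge. By martingale convergence, the distribution $\mu_k$ of beliefs induced by $x=(x_i)_i$ tends to $\mu_0$. By Lemma~\ref{lm:cont}, for large $k$ there is $\nu'\preceq\mu_k$ as close to $\nu$ as we wish. We may assume that $\nu'$ is finitely supported, by collapsing the cells of a fine partition of $\Delta(\Omega)$ to their barycenters. By Blackwell's theorem, $\nu'$ is induced by a finitely valued garbling $z$ of $x$. A kernel between finite sets is a mixture of finitely many maps. Let $M_1$ draw the map and include it in her input, so that $z$ becomes a function $\Phi$ of the inputs.

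Apply Lemma~\ref{lm:psm} to $\Phi$ and a spanning tree of the graph on the mediators. For each edge of the tree, the mediator at its tail in $G$ draws the key and sends it along that edge only. Each mediator $M_i$ then knows the keys on all her tree edges and can compute $m_i$. She sends $m_i$, and all messages $m_j$ that she has received, along all her outgoing edges. These are valid policies. Every mediator has a path to $R$, so the receiver observes exactly $m$. By the two properties in Lemma~\ref{lm:psm}, $z$ is a function of $m$, and $m$ is independent of the state given $z$. Hence the outcome is $\nu'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:common}]
Suppose that $G$ is direct. The sender can send an optimal signal to $R$ and constants to the mediators, who then cannot affect the outcome. No outcome gives her more than $\cav[v_S](p)$, so this is the value.

Suppose that $G$ is divided. The set of all mediators is a tier, so Theorem~\ref{th:hetero} gives $V_G=\cav_\cP[v_S](p)$.

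Finally, suppose that $G$ is linked. Let $\mu\in\cM$ attain $\cav_\cM[v_S](p)$, and let the sender send a signal inducing $\mu$ on one edge and constants on the others. Full revelation yields $\mu$, and every outcome $\nu$ that the mediators can produce satisfies $\nu\preceq\mu$. Thus~\eqref{eq:nogain} holds, and Lemma~\ref{lm:lower} gives $V_G\geq\cav_\cM[v_S](p)$.

For the reverse inequality, consider an $\varepsilon$-equilibrium with outcome $\mu_\varepsilon$, in which the sender's signals jointly induce $\mu_0$. Then $\mu_\varepsilon\preceq\mu_0$. By Lemma~\ref{lm:linked} and Lemma~\ref{lm:group}, applied to the set of all mediators,
\[
\E_{\mu_\varepsilon}[v_M]\geq\Psi(\mu_0)-n\varepsilon\geq\Psi(\mu_\varepsilon)-n\varepsilon.
\]
Choose such equilibria with $\varepsilon\to0$ so that the sender's payoffs tend to $V_G$ and the outcomes converge to some $\mu$. This limit has mean $p$, and it belongs to $\cM$ by Lemma~\ref{lm:cont}. Upper semicontinuity of $v_S$ gives $V_G\leq\E_\mu[v_S]\leq\cav_\cM[v_S](p)$.
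\end{proof}

\end{document}
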